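# WORMHOLES AND GLOBAL SYMMETRIES: THE ACTION FOR AN ARBITRARY CONVEX POTENTIAL

Claude

*Autonomous unpublished manuscript*

## Abstract

The violation of a global $U(1)$ symmetry by wormholes is controlled by their action. With a dynamical radial field, this action has been obtained numerically for particular potentials, or analytically with the potential neglected. We prove that in Einstein gravity an $O(4)$-symmetric wormhole exists for every charge and every potential that is convex beyond its minimum. The least action is the minimum of a positive functional of one function. For a class of potentials containing the three studied by Kallosh, Linde, Linde and Susskind, the wormhole is unique.

The minimum principle determines the action for any convex potential, up to an additive logarithm, by a single quadrature. It shows that for $f_0=10^{12}$ GeV no such potential gives the required action $S\gtrsim190$ if it stays weakly coupled up to $3.1\times10^{16}$ GeV. This scale is sharp to within 30%. We also prove that for exponential potentials the action tends to the Giddings–Strominger value, and we find how fast it grows.

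## 1 Introduction

The Peccei–Quinn solution of the strong CP problem [1] requires a global symmetry of a complex field $\Phi=fe^{i\theta}/\sqrt2$ to be almost exact. Gravity is not expected to respect such symmetries [2]. Wormholes carry global charge away and induce symmetry-breaking operators suppressed by $e^{-S}$. For $\langle f\rangle=f_0=10^{12}$ GeV, the wormhole of unit charge is harmless if $S\gtrsim190$ [3].

If $f$ is frozen at $f_0$, a wormhole of charge $n$ has the very large action [4, 5]
$$S_{\rm GS}=\frac{\sqrt{3\pi}}{8}\,\frac{nM_P}{f_0},\qquad M_P=1.22\times10^{19}\ {\rm GeV}.$$
But $f$ grows near the throat [6]. Kallosh, Linde, Linde and Susskind (KLLS) [3] integrated the equations numerically for
$$V_1=\frac\lambda4(f^2-f_0^2)^2,\qquad V_2=\frac{\lambda}{6M_P^2}(f^2-f_0^2)^2(f^2+2f_0^2),\qquad V_3=e^{\beta f/M_P}V_1 .$$
They found $S\approx n\ln(M_P/f_0)$ for the first two, and a modest increase for the third up to $\beta=500$. They concluded that no reasonable potential protects the axion, and conjectured that $S\to S_{\rm GS}$ as $\beta\to\infty$.

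Later numerical work confirmed the logarithm [7, 8]. Cheong, Park and Shin [9] obtained closed formulas by neglecting the potential in the field equations. Massless moduli are also the setting of [10] and of the imaginary distance bound [11]. For a massive dilaton, wormholes were found numerically and in a large-mass expansion [12, 13]. To our knowledge there is no proof of existence or uniqueness even for $V_1$, and no bound on the action that holds for a general class of potentials.

In this paper we supply these results. Our main estimate for the least action $S_n$ at charge $n$ is
$$\max(I,L)\ \le\ \frac{S_n}{n}\ \le\ I+L+2,\qquad L={\rm arcsinh}\,\frac{S_{\rm GS}}{n}. \tag{1}$$
Here $L\simeq\ln(M_P/f_0)$ does not depend on the potential. The quantity $I$, defined in (13), is computed from $V$ without solving a differential equation.

Two of our tools are old. Homogeneous solutions of gravity are geodesics of a Lorentzian metric on minisuperspace [14], and gradient energies are convex in the density $|\Phi|^2$, as in Thomas–Fermi–von Weizsäcker theory [15]. The new difficulty is the throat, which is a free boundary where the minisuperspace metric degenerates.

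Section 2 derives properties shared by all wormholes. Section 3 states the minimum principle and proves uniqueness. Section 4 proves (1), and Section 5 applies it to the axion. The existence proof is in the Appendix.

## 2 Wormhole solutions with a dynamical radial field

### 2.1 Equations of motion

We assume throughout:

**(A)** $V(f)\ge0$ is smooth for $f>0$ and vanishes at $f_0$. For $f>f_0$ it is positive and convex.

For the metric $ds^2=dr^2+R^2d\Omega_3^2$, the action of half a wormhole at fixed charge $n>0$ is
$$S=2\pi^2\!\int_0^\infty\! dr\left[-\frac{3M_P^2}{8\pi}R(R'^2+1)+R^3\Big(\frac{f'^2}{2}+V+\frac{n^2}{8\pi^4f^2R^6}\Big)\right]+\frac{3\pi}{4}M_P^2R^2\Big|_{\infty}.$$
The integral and the last term are taken to infinity together. This is the action with the usual subtraction at infinity and no boundary term at the throat. The other convention used in [3] is treated in Section 2.2.

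Measure $r$ in units of $\ell$ and set
$$\ell^2=\frac{2n}{3\pi M_P^2},\qquad R=\ell a,\qquad F=\sqrt{\frac{4\pi}{3}}\,\frac{f}{M_P},\qquad W(F)=\frac{16\,nV}{9M_P^4}. \tag{2}$$
Then $S_{\rm GS}/n=\pi/4F_0$. We write
$$x=a^2=e^{2t},\qquad w=xW,\qquad \varphi=\frac1{x^2F^2},\qquad \Omega(t,F)=1-w-\varphi .$$
The subscripts $t$ and $F$ denote partial derivatives, and a star denotes the value at the throat. Condition (A) implies
$$FW_F-W\ge F_0W_F>0\qquad(F>F_0). \tag{3}$$

Let $d\tau=dr/a^3$, $P=dt/d\tau=a^2a'$ and $p=-dF/d\tau$. The field equations (in the form given in [8]) become
$$\frac{dP}{d\tau}=2x^2-3x^3W,\qquad \frac{dp}{d\tau}=\frac{2-Y}{2F^3},\qquad P^2-p^2=x^2\Omega, \tag{4}$$
where $Y=x^3F^3W_F$. Where $\Omega>0$, these are the equations of timelike geodesics of the metric $x^2\Omega\,(dt^2-dF^2)$. The velocity of the geodesic is $u=p/P=-dF/dt$.

By a *wormhole* we mean a solution on $0\le r<\infty$ with
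$$a'(0)=F'(0)=0,\qquad a'>0\ \ (r>0),\qquad F\ge F_0,\qquad F\to F_0,\quad a'\to1\ \ (r\to\infty).$$
The condition $F\ge F_0$ is automatic if $V$ is nonincreasing below $f_0$, since (4) then gives $F''<0$ at any stationary point with $F\le F_0$. For the same reason every wormhole has $F>F_0$.

### 2.2 Properties common to all wormholes

**(a) The field decreases outward: $p\ge0$.** At the beginning of a maximal interval with $p<0$ we have $Y\ge2$. Inside it $x$ and $F$ increase, so $Y$ increases and $p$ never returns to zero. This contradicts $F\to F_0$.

**(b) $2Fp<P$ for $r>0$.** Equations (4) give
$$\frac{d}{d\tau}\Big(\frac P2-Fp\Big)=P^2+\frac{x^3}{2}(FW_F-W)>0,$$
and the bracket on the left vanishes at the throat.

**(c) Behavior at infinity.** We have $dp/dr=(aF)^{-3}-a^3W_F/2$, with $p\ge0$ and $a\sim r$. Hence $p$ is bounded and $\int a^3W_F\,dr<\infty$. The quantity $E=x^2-P^2$ obeys
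$$\frac{dE}{dt}=6x^3W,\qquad E_*=x_*^2, \tag{5}$$
so $a'<1$. With (3) it follows that $\int x^2W\,dt<\infty$. Then (5) gives $E=o(x)$, and so $x-P\to0$.

**(d) The trajectory is timelike: $u<1$ and $\Omega>0$ for $r>0$.** Put $N=P-p$. By (b), $N\le0$ at a point with $r>0$ implies $F<1/2$. For $F<1/2$,
$$\frac{dN}{d\tau}=2(P+p)N+\frac{1-2F}{F^3}(Z-1),\qquad Z=\frac{x^3F^3(W_F-2W)}{2(1-2F)}. \tag{6}$$
By (3), $W_F-2W\ge(1-2F)W_F>0$. Therefore, wherever $N\le0$ and $r>0$,
$$\frac{d\ln Z}{d\tau}=6P-p\left[\frac3F+\frac2{1-2F}+\frac{W_{FF}-2W_F}{W_F-2W}\right]\le6P-\frac{3p}{F}<0 .$$

By (c), $N>0$ at large $r$. Suppose $N$ has a last zero $r_2>0$. There $Z\ge1$ by (6). So just before $r_2$ we have $Z>1$, and (6) gives $N<0$. Let $(r_1,r_2)$ be the maximal interval on which $N<0$. Since $N(0)=0$, we have $N(r_1)=0$. On this interval $Z$ decreases, so $Z>1$. By (6), $N\exp[-2\int(P+p)d\tau]$ is then strictly increasing. But it vanishes at both ends, a contradiction.

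**(e) The action.** In the variables (2),
$$\frac Sn=\lim_{r\to\infty}\left\{\frac{a^2}2-\frac12\int_0^r a\,(a'^2-a^2F'^2+\Omega)\,dr\right\}.$$
The constraint in (4) reads $a'^2(1-u^2)=\Omega$. Using (d), we obtain
$$\frac Sn=\frac{x_*}{2}+\int_{t_*}^\infty x\left[1-\sqrt{\Omega(1-u^2)}\right]dt. \tag{7}$$
The bracket is at most $w+\varphi+u^2$, so the action is finite by (c).

Equation (5) gives $x\sqrt{\Omega(1-u^2)}\le P\le\sqrt{x^2-x_*^2}$. We will repeatedly use the elementary integral
$$\frac c2+\frac12\int_c^\infty\left(1-\sqrt{1-c^2/x^2}\right)dx=\frac{\pi c}4 . \tag{8}$$
With $c=x_*$ it yields
$$S\ge\frac\pi4\,nx_*=\frac{3\pi^2}{8}M_P^2R^2(0). \tag{9}$$
This inequality was known for massless fields [9, 10]. KLLS also consider the action $S_{\rm total}=S-nx_*/2$, which includes a boundary term at the throat. By (9), $(1-2/\pi)S\le S_{\rm total}<S$. Thus our upper bounds also hold for $S_{\rm total}$, and our lower bounds hold with an extra factor $1-2/\pi$.

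## 3 The minimum principle

### 3.1 Existence and comparison

Let $\mathcal C$ be the set of Lipschitz functions $F(t)\ge F_0$ on the real line with $|\dot F|\le1$, where the dot is $d/dt$. With $\Omega_+=\max(\Omega,0)$, define
$$J[F]=\int_{-\infty}^{\infty}e^{2t}\left[1-\sqrt{\Omega_+\,(1-\dot F^2)}\right]dt. \tag{10}$$

Extend a wormhole to $t<t_*$ by the constant $F_*$. The function $\Omega(t,F_*)$ is concave in $t$ and vanishes at $t_*$. Its slope there is nonnegative, because $x^2\Omega_t/2=dP/d\tau\ge0$ at the throat. Hence $\Omega\le0$ for $t<t_*$, and (7) says that **every wormhole has $S=nJ[F]$.**

**Theorem 1.** *Under (A), the functional $J$ attains its minimum on $\mathcal C$ at a wormhole. Thus wormholes exist for every $n$, and their least action is $S_n=n\min_{\mathcal C}J$.*

The proof is in the Appendix. Three consequences follow at once from (10).

- If $V\le\tilde V$ for $f\ge f_0$ and both obey (A) with the same $f_0$, then $S_n\le\tilde S_n$.
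- The trial function $F\equiv F_0$ gives $S_n\le S_{\rm GS}$, by (8).
- Since $W\propto n$, the ratio $S_n/n$ strictly increases with $n$. Hence $S_{n+n'}>S_n+S_{n'}$. For a massive dilaton, the analogous property was found numerically and perturbatively in [12], as evidence for the weak gravity conjecture.

### 3.2 Uniqueness

Consider a stronger form of convexity:

**(B)** $\sqrt V$ is a convex function of $f^2$ for $f\ge f_0$.

All three KLLS potentials satisfy (A) and (B). Indeed, with $\rho=f^2$ they have $\sqrt V=(\rho-f_0^2)H(\rho)$, where $H_\rho\ge0$ and $2\rho H_{\rho\rho}\ge-H_\rho$. So the second derivative of $\sqrt V$ is at least $3H_\rho/2$.

**Theorem 2.** *Under (A) and (B) there is exactly one wormhole for each $n$.*

*Proof.* We fix the position of the throat by using $y=x/x_*\in[1,\infty)$. A wormhole is then described by the number $x_*$ and the function $q(y)=x_*F^2$. Equation (7) becomes
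$$J=\frac{x_*}2+\frac12\int_1^\infty\left(x_*-\sqrt{\mathcal A\mathcal B}\right)dy,$$
$$\mathcal A=x_*\Omega=x_*-y\,\big[x_*\,\gamma(q/x_*)\big]^2-\frac1{y^2q},\qquad \mathcal B=x_*(1-u^2)=x_*-\frac{y^2q_y^2}{q}, \tag{11}$$
where $\gamma(F^2)=\sqrt{W(F)}$.

By (B), $x_*\gamma(q/x_*)$ is nonnegative and jointly convex on the cone $q\ge x_*F_0^2$. So its square is convex too. The functions $1/q$ and $q_y^2/q$ are also convex. Thus $\mathcal A$ and $\mathcal B$ are concave in $(x_*,q,q_y)$, and so is their geometric mean where both are positive.

Take two wormholes, and mark the second by a tilde. By (d), both have $\mathcal A,\mathcal B>0$ for $y>1$. Bound $\sqrt{\tilde{\mathcal A}\tilde{\mathcal B}}$ by the tangent plane at the first wormhole. Because of the term $1/q$, this bound is strict wherever $\tilde q\ne q$. The linear term is the first variation of the length of a geodesic, with
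$$\delta t=\frac{\tilde x_*-x_*}{2x_*},\qquad \delta F=\frac{\tilde x_*(\tilde F^2-F^2)}{2x_*F}.$$
It therefore integrates to the boundary values of $P\,\delta t+p\,\delta F$. These vanish at $y=1$, where $P=p=0$. Hence
$$\tilde J-J\ \ge\ \lim_{y\to\infty}\big[(x-P)\,\delta t-p\,\delta F\big]=0, \tag{12}$$
where the limit follows from (c).

The inequality is strict unless $\tilde q\equiv q$. Exchanging the two wormholes shows that $\tilde q\equiv q$. Since $q\to x_*F_0^2$ at infinity, also $\tilde x_*=x_*$. ∎

## 4 The action for an arbitrary convex potential

### 4.1 A two-sided estimate

At fixed $x$, the sum $w+\varphi$ is smallest at the point $F_v(x)>F_0$ where $Y=2$. Define
$$m(x)=\min_{F\ge F_0}\left(xW+\frac1{x^2F^2}\right),\qquad I=\frac12\int_0^\infty\left[1-\sqrt{(1-m)_+}\right]dx. \tag{13}$$

**Theorem 3.** *Under (A), every wormhole has $S/n\ge\max(I,L)$, where $L={\rm arcsinh}(\pi/4F_0)$. If $F_0\le1/2$, the least action obeys $S_n/n\le I+L+2$.*

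*Proof of the lower bounds.* The bound $J\ge I$ holds pointwise, since $\Omega\le1-m$.

For the other bound put $c=1/F_*$, $A=\sqrt{x^2-c^2}$ and $C=\sqrt{F^{-2}-c^2}$. Along the wormhole $x\ge1/F\ge c$, so $A\ge C\ge0$. Since $W\ge0$,
$$x\sqrt{\Omega(1-u^2)}\le\sqrt{(A^2-C^2)(1-u^2)}\le A-Cu .$$
Using (7), (8) and $x_*\ge c$, we find
$$J\ge\frac{\pi c}4+\int_{F_0}^{1/c}C\,dF=\frac{\pi c}4+{\rm artanh}\,s-s,\qquad s=\sqrt{1-c^2F_0^2}.$$
The derivative of the right side with respect to $c$ is $\pi/4-s/c$, which is increasing. The minimum is therefore at $s/c=\pi/4$, where the right side equals $L$.

*Proof of the upper bound.* For $x\ge4$ use the trial function
$$G=\max\{F_0,\ \min(F_v,e^{-t})\},$$
and continue it by a constant to $x<4$. Differentiating $Y=2$ gives
$$-\dot F_v=\frac{6}{3/F+W_{FF}/W_F}\le2F_v .$$
So $G$ is nonincreasing and $u=-\dot G\le2G\le1$, which shows $G\in\mathcal C$. We have $J[G]-I=\int x\Delta\,dt$, where
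$$\Delta=\sqrt{(1-m)_+}-\sqrt{\Omega_+(1-u^2)} .$$
There are four regions.

1. For $x\le4$ we have $\Delta\le1$. The contribution is at most 2.

2. Where $G=F_v$, we have $\Delta\le1-\sqrt{1-u^2}\le u^2(1+u^2)/2$. Since $x\le G^{-2}$ and $u\le2G$, this gives $x\Delta\,dt\le(1+4G^2)\,|dG|/G$.

3. Where $G=e^{-t}<F_v$, we have $\varphi=u^2=G^2\le1/4$. Also $w\le m$, and $w\le xFW_F=Y\varphi<2G^2$. Therefore
$$\Delta\le\sqrt{1-w}-\sqrt{(1-w-\varphi)(1-\varphi)}\le\frac{\varphi}{\sqrt{1-w}}\le\varphi(1+w).$$
The middle step uses $1-\varphi\ge(1-w-\varphi)/(1-w)$. Again $x\Delta\,dt\le(1+4G^2)\,|dG|/G$.

4. For $x\ge F_0^{-2}$ we have $G=F_0$ and $\Delta\le\varphi$. The contribution is at most $1/2$.

Regions 2 and 3 together give at most $\ln(1/2F_0)+1/2$. Hence $J[G]\le I+\ln(1/2F_0)+3$. Since $L\ge\ln(1/2F_0)+\ln\pi$ and $3-\ln\pi<2$, the theorem follows. ∎

Both terms in (1) are needed. When $V$ is scaled to zero, $I\to0$ and $S_n/n$ is confined to within 2 of $L$. The number $L$ is the action per unit charge of the solution without a potential [9]. When $V$ is scaled to infinity, $I\to\pi/4F_0$ and $S_n\to S_{\rm GS}$.

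As a check, KLLS fit their data for $V_1$ with $\lambda=0.1$, without the throat term, by $S=0.850-1.001\ln(\sqrt2F_0)$ in our normalization. Our lower bound is $L\simeq0.798-\ln(\sqrt2F_0)$.

### 4.2 Bounds that use only part of the potential

*Lower bound.* Suppose that $W(F_2)\ge2F_2/3\sqrt3$ for some $F_2>F_0$. By (3), $W/F$ is increasing. So for $F\ge F_2$,
$$w+\varphi\ge\frac{2xF}{3\sqrt3}+\frac1{(xF)^2}\ge1 .$$
It follows that $m\ge\min(1,\,x^{-2}F_2^{-2})$, and (8) gives $I\ge\pi/4F_2$. In physical units, for $f_2>f_0$,
$$V(f_2)\ge\frac{\sqrt\pi}{4n}M_P^3f_2\quad\Longrightarrow\quad S\ge\frac{\sqrt{3\pi}}8\,\frac{nM_P}{f_2}. \tag{14}$$

*Upper bound.* The functions $xW_F$ and $2/x^2F^3$ cross once, at $F_v$. Hence
$$m=\int_{F_0}^\infty\min\Big(xW_F,\frac2{x^2F^3}\Big)dF .$$
Choose any $F_1>F_0$, and let $m_1$ be the part of this integral with $F<F_1$. Then
$$m\le m_1+\frac1{x^2F_1^2},\qquad m_1\le xW(F_1),\qquad \int_0^\infty m_1\,dx=\frac32\int_{F_0}^{F_1}(4W_F)^{1/3}\frac{dF}{F^2}.$$
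Adding $m_1$ to $x^{-2}F_1^{-2}$ raises the bracket in (13) by at most $\sqrt{m_1}$. For $x\ge2/F_1$ it raises it by at most $2m_1/\sqrt3$. We use the first estimate for $x<2/F_1$ and the second beyond. With (8) and Theorem 3, for $F_0\le1/2$,
$$\frac{S_n}n\le\frac{\pi}{4F_1}+\sqrt{\frac{W(F_1)}{F_1^3}}+\frac{\sqrt3}2\int_{F_0}^{F_1}(4W_F)^{1/3}\frac{dF}{F^2}+L+2. \tag{15}$$
This bound does not involve the potential beyond $F_1$.

## 5 Can the potential protect the axion?

For numerical values we take $n=1$ and $f_0=10^{12}$ GeV. Then $F_0=1.68\times10^{-7}$ and $L=16.05$. We write $g=n\lambda/4\pi^2$.

### 5.1 Weakly coupled potentials

Suppose that the effective quartic coupling is bounded up to a scale $f_1$:
$$\frac{dV}{df}\le\lambda f^3\qquad(f_0\le f\le f_1).$$
Then $W_F\le4gF^3$ and $W\le gF^4$ in this range, and (15) becomes
$$\frac{S_n}{n}\le\frac{\sqrt{3\pi}}{8}\frac{M_P}{f_1}+\sqrt{gF_1}+\frac{\sqrt3}{2}(16g)^{1/3}\ln\frac{f_1}{f_0}+L+2. \tag{16}$$

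Let us allow a coupling as large as $\lambda=4\pi$. If the bound on the coupling holds up to $F_1=1$, that is up to $f_1\approx M_P/2$, then $S_1<43$. If it holds only up to $f_1=3.1\times10^{16}$ GeV, then
$$S_1<151.1+0.1+15.5+16.1+2<185 .$$
So every potential obeying (A) that achieves $S_1\ge190$ must have $V'/f^3>4\pi$ somewhere below $3.1\times10^{16}$ GeV.

This scale cannot be lowered much. Take a potential that is weakly coupled until just below $f_2=2.4\times10^{16}$ GeV, and then rises to satisfy the condition in (14). All its wormholes have $S>195$.

### 5.2 Exponential potential

For $V_3$ we have $W=ge^{bF}(F^2-F_0^2)^2$, with $b=\beta\sqrt{3/4\pi}$. The wormhole is unique by Theorem 2. At fixed $g$ and $b\to\infty$, uniformly in $F_0\le1/2$, we claim that
$$\frac Sn=(1+o(1))\,\frac{\pi}{4F_c}+O(L),\qquad F_c=\max\Big(F_0,\frac{3\ln b}{b}\Big). \tag{17}$$

Fix $0<\eta<1$. For the lower bound take $F_2=(1+\eta)F_c$. Then $W(F_2)/F_2\ge{\rm const}\cdot b^{3\eta}\ln^3b\to\infty$. So (14) applies for large $b$, and $S/n\ge\pi/4F_2$.

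For the upper bound put $F_1=(1-\eta)F_c$. If $F_0\ge F_1$, it suffices to use $S\le S_{\rm GS}$. Otherwise $F_c=3\ln b/b$ and we use (15). Its second term is $o(1/F_1)$, because $W(F_1)/F_1=O(b^{-3\eta}\ln^3b)$. In its third term we insert
$$W_F\le ge^{bF}(4+bF)F^3 .$$
The range $bF\le1$ contributes $O(L)$. The rest contributes $O(b^{1-\eta}\ln b)=o(1/F_1)$. Letting $\eta\to0$ proves (17).

At fixed $f_0$ we eventually have $F_c=F_0$. The lower bound just obtained and $S\le S_{\rm GS}$ then give $S\to S_{\rm GS}$ as $\beta\to\infty$. This proves the KLLS conjecture for the action. Before this saturation, for $L\ll\beta/\ln\beta\ll M_P/f_0$,
$$S\simeq\frac{\sqrt{3\pi}}{24}\,\frac{n\beta}{\ln\beta}.$$
The linear fit of [3] therefore cannot be extrapolated to large $\beta$.

The bounds also locate the critical exponent. Take $\lambda=0.1$. For $\beta=5000$ and $F_1=15/b$, eq. (15) gives
$$S<128.0+7.2+24.3+16.1+2<178 .$$
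Here the integral was bounded using $4+bF\le19$ and ${\rm Ei}(5)\approx40.19$. For $\beta=11000$, eq. (14) with $F_2=4.1\times10^{-3}$ gives $S>191$. Since $S$ increases with $\beta$, it crosses 190 between these two values.

## 6 Discussion

The small wormhole action found in [3] is a general property of Einstein gravity with a convex, weakly coupled potential. Roughly, a steep potential replaces $f_0$ in the Giddings–Strominger formula by the field value at which $V$ reaches $M_P^3f/n$. To protect the axion, that value must be several hundred times smaller than $M_P$, and the theory must become strongly coupled before it. Other remedies, such as a Gauss–Bonnet term [3] or a nonminimal coupling [16], change the gravitational action and are not excluded by our bounds.

Our theorems concern classical $O(4)$-symmetric solutions whose radius grows away from the throat. They do not cover potentials with barriers beyond $f_0$, and they do not address inhomogeneous negative modes. We have not examined quantum corrections, which matter when the throat is Planckian. Finally, the criterion $S\gtrsim190$ assumes the usual relation between wormholes and symmetry-breaking operators. This relation has subtleties [3, 6] and has recently been questioned [17]. The bounds on $S$ do not depend on it.

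## Appendix: Proof of Theorem 1

A minimizer of $J$ might enter the region $\Omega>0$, leave it, and enter it again. It would then not be a wormhole. We exclude this by first solving a nondegenerate problem. We use two standard facts.

- An integral of a nonnegative continuous function of $(t,F,\dot F)$ that is convex in $\dot F$ is lower semicontinuous under locally uniform convergence in $\mathcal C$.
- In a smooth Lorentzian metric, a causal curve that locally maximizes length is a geodesic up to parametrization, and is either timelike or null throughout [18].

The restriction $F\ge F_0$ is not an obstacle. For $F>0$, replacing $F$ by $\max(F,F_0)$ does not decrease $\Omega$ or $1-\dot F^2$. So the minimizers below also minimize among all positive $F$.

### A.1 The regularized problem

For $0<\epsilon\le1/2$ choose a smooth positive function $h(\Omega)$, and let $k=d\ln h/d\Omega$. We require $h=\sqrt\Omega$ for $\Omega\ge\epsilon$, and $k\ge1/2\epsilon$ for $\Omega\le\epsilon$. Then $h\le1$ and $|h-\sqrt{\Omega_+}|\le\sqrt\epsilon$. For large negative $T$, define
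$$J_\epsilon[F]=\frac{e^{2T}}2+\int_T^\infty x\left[1-h(\Omega)\sqrt{1-\dot F^2}\right]dt .$$
The constant $F\equiv F_0$ has $J,J_\epsilon\le C_0=(1+\pi/4)/F_0$. So it suffices to consider curves with $J_\epsilon\le C_0$ or $J\le C_0$.

Suppose such a curve has $F(s)\ge F_0+2\eta$, with $e^{2s}W(F_0+\eta)\ge1$. Then $\Omega\le0$ on $[s,s+\eta]$, so $C_0\ge(1-2^{-1/2})\,\eta e^{2s}$. Thus $F\to F_0$ as $t\to\infty$, uniformly in the curve, in $\epsilon$ and in $T$.

Since $|\dot F|\le1$, these curves grow at most linearly as $t$ decreases. We can therefore fix $T$ so that all of them have $\varphi>1$, and hence $\Omega<0$, for $t\le T$. (Curves given on $[T,\infty)$ are continued by a constant.) On $[T,\infty)$ they obey $F\le F_{\max}$, where $F_{\max}\ge2$ does not depend on $\epsilon$.

By the Arzelà–Ascoli theorem and lower semicontinuity, $J_\epsilon$ has a minimizer $F_\epsilon$. It is a geodesic of $x^2h^2(dt^2-dF^2)$. It is timelike, since a null geodesic is a straight line and $F_\epsilon$ is bounded. The geodesic equation and the condition at the free end are
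$$\dot u=(1-u^2)\big[k(\Omega_F-u\Omega_t)-2u\big],\qquad u(T)=0, \tag{18}$$
where
$$\Omega_F=\frac{2\varphi}F-xW_F=\frac{2-Y}{x^2F^3},\qquad \Omega_t=-2\mu,\qquad \mu=w-2\varphi .$$

*First, $u\ge0$.* A maximal interval with $u<0$ must be bounded, because $F\to F_0$. By (18), $Y\ge2$ at its beginning and $Y\le2$ at its end. But $Y$ strictly increases on it.

*Second, $2Fu<1$.* At a point with $2Fu=1$ we have $\Omega_F-u\Omega_t=x(W/F-W_F)\le0$. So both $u$ and $F$ decrease there. Starting from zero, $2Fu$ cannot reach 1.

### A.2 The curve does not return to small $\Omega$

Let $\delta=F_0^2/24F_{\max}^4<1/2$ and take $\epsilon\le\delta$. We show that along $F_\epsilon$, every stationary point of $\Omega$ with $\Omega\le\delta$ is a strict local maximum.

Put $z=u/F$. At a stationary point $u\Omega_F=\Omega_t=-2\mu$. This can be rewritten as
$$(2-z)\mu=zx(FW_F-W)\ge zF_0\,xW_F . \tag{19}$$
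Differentiating $\Omega$ twice along the curve, and using (18) and stationarity, gives
$$-\ddot\Omega=u^2xW_{FF}+6\varphi(2-z)^2-4\mu u^2+k(1-u^2)^2\Omega_F^2 . \tag{20}$$

- If $\mu<0$, then $u>0$ and the right side is positive.
- If $\mu=0$, then $w>0$, so $W_F>0$ and (19) gives $z=0$. The right side is again positive.
- If $\mu>0$, then $u>0$ and (19) gives $z<2$. From $2Fu<1$ we get $1-u^2\ge1-z/2$. Hence
$$(1-u^2)|\Omega_F|\ge\frac{(2-z)\mu}{u}\ge\frac{F_0\,xW_F}{F}\ge\frac{F_0w}{F^2}.$$
Moreover $w>2\varphi$ and $w+\varphi>1/2$ imply $w>1/3$. Since $k\ge1/2\delta$, we obtain $-\ddot\Omega\ge kF_0^2w^2/F_{\max}^4-4w>0$.

Finiteness of $J_\epsilon$ forces $\Omega>\delta$ at arbitrarily large $t$. Since $\Omega$ has no local minimum below $\delta$, the function $\min(\Omega,\delta)$ is nondecreasing along $F_\epsilon$.

### A.3 Removing the regularization

Along a subsequence $\epsilon\to0$, the curves $F_\epsilon$ converge locally uniformly to some $F\in\mathcal C$. Lower semicontinuity on bounded intervals gives $J[F]\le\liminf J_\epsilon[F_\epsilon]$.

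If $J[G]\le C_0$, the set where $\Omega<1/2$ along $G$ has finite measure $x\,dt$. The integrands of $J_\epsilon[G]$ and $J[G]$ differ only on this set, and by at most $x\sqrt\epsilon$. Hence $J_\epsilon[G]\to J[G]$. Therefore $F$ minimizes $J$.

The limit inherits $u\ge0$ and the monotonicity of $\min(\Omega,\delta)$. So the set where $\Omega>0$ is a half-line $(t_*,\infty)$. On it $F$ is a geodesic of $x^2\Omega(dt^2-dF^2)$, timelike as before. It therefore solves (4), with $P>p\ge0$.

### A.4 The throat and infinity

As $t\downarrow t_*$, the derivatives $dP/d\tau$ and $dp/d\tau$ tend to $x^2\Omega_t/2$ and $x^2\Omega_F/2$. If the range of $\tau$ were unbounded below, both limits would vanish, because $t$ and $F$ stay bounded. That would require $xFW_F=2\varphi=w$, contrary to (3). So the solution reaches $t_*$ at finite $\tau$. It is smooth there, with $P=p=p_*\ge0$.

Suppose $p_*>0$. On a short interval $[t_*,t_1]$, the derivative $a'$ is bounded above and away from zero. So $\Omega$ and $1-u^2$ are comparable there, and $\Omega$ is nondecreasing. Take $s>t_*$ close to $t_*$, and let $\omega$ be the value of $\Omega$ at $s$. On $[s,t_1]$ replace $F$ by
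$$F-\eta\,\frac{t_1-t}{t_1-s},$$
and continue it by a constant to $t<s$.

Let $\eta=c\,\omega$ with $c$ small. Then $\Omega$ and $1-u^2$ change by less than half. The second $\eta$-derivative of $x\sqrt{\Omega(1-u^2)}$ is at most $C/\omega$ in size, with $C$ independent of $s$. The first variation of the length of the arc over $[s,t_1]$ is $\eta\,p(s)$. The discarded arc over $[t_*,s]$ has length at most $C\omega(s-t_*)$. So $J$ decreases by at least
$$\omega\left[c\,p(s)-Cc^2-C(s-t_*)\right].$$
This is positive if we first choose $c$ small and then $s$ close to $t_*$. That contradicts minimality. Hence $p_*=0$, and $a'=F'=0$ at the throat.

We already know that $F\to F_0$. The bracket in (10) is at least $w/2$ for $t>t_*$, so $\int x^2W\,dt<\infty$. By (5), $a'^2=1-E/x^2$ is less than 1 and tends to 1. Thus $r$ ranges over $[0,\infty)$ and the minimizer is a wormhole. Since every wormhole has $S=nJ[F]$, this one has the least action. ∎
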